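\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\htop}{h_{\rm top}}
\newcommand{\Minv}{\mathcal{M}_{\rm inv}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title[Generic points and independent orbit segments]
{Generic points in systems of specification and independent orbit segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 37B40; Secondary: 37A35, 37B65}
\keywords{Generic points, Specification, Topological entropy, Law of large numbers}

\begin{abstract}
We give a short proof of the theorem of Fan--Liao--Peyri\`ere and
Pfister--Sullivan that, under specification, the generic points of an
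invariant measure $\mu$ form a set of topological entropy $h_\mu$. The proof
traces independent $\mu$-distributed orbit segments of lengths $1,2,3,\dots$
and applies the law of large numbers. It uses no ergodic decomposition, no
ergodic theorem and no Moran set. It also covers systems with the asymptotic
average shadowing property.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(X,d)$ is a compact metric space and $T:X\to X$ is continuous.
We write $\Minv$ for the set of invariant Borel probability measures,
$h_\mu\in[0,\infty]$ for the entropy of $\mu\in\Minv$, and $\htop(Z)$ for
Bowen's topological entropy of a set $Z\subset X$ (see Section~2).

A point $x$ is \emph{generic} for $\mu$ when its empirical measures
$\frac1n\sum_{j<n}\delta_{T^jx}$ tend to $\mu$ in the weak star topology.
These points form the set $G_\mu$. One calls $(X,T)$ \emph{saturated} when
$\htop(G_\mu)=h_\mu$ for every $\mu\in\Minv$.

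The \emph{specification property} asks that to each $\e>0$ there correspond
an integer $m(\e)\ge1$ as follows. Given points $x_1,\dots,x_k$ and integers
$0\le a_1\le b_1<\dots<a_k\le b_k$ with $a_i-b_{i-1}\ge m(\e)$ for
$2\le i\le k$, some $y\in X$ satisfies
$$
 d(T^{a_i+j}y,T^jx_i)<\e\qquad(0\le j\le b_i-a_i,\ 1\le i\le k).
$$

Our purpose is to give a simple proof of the following result.

\begin{theorem}[Fan--Liao--Peyri\`ere \cite{FLP}, Pfister--Sullivan \cite{PS}]
\label{main}
Every system with the specification property is saturated.
\end{theorem}

The inequality $\htop(G_\mu)\le h_\mu$ holds in all systems, with equality
for ergodic $\mu$ (Bowen \cite{Bowen}). Full shifts were treated by Cajar
\cite{Cajar}. The proof in \cite{FLP}, which builds on \cite{FFW,TV}, first
approximates $\mu$ by finite combinations of ergodic measures. It obtains
large separated sets for these from the theorems of Birkhoff and Katok
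\cite{Katok}, and then assembles them into a Moran subset of $G_\mu$. The
proof in \cite{PS} needs only the weaker $g$-almost product property, and it
also goes through ergodic measures, separated sets and a Cantor-type
construction. See \cite{JLY} for a recent use of this scheme.

We work with $\mu$ directly. Draw $x_1,x_2,\dots$ independently with law
$\mu$ and form the sequence
\begin{equation}\label{concat}
 (z_0,z_1,z_2,\dots)=(x_1,\ \ x_2,Tx_2,\ \ x_3,Tx_3,T^2x_3,\ \ \dots).
\end{equation}
If $\mu$ is not ergodic, a single segment need not resemble $\mu$ at all.
However, its Birkhoff sums and its information have the right
\emph{expectations}, and it is short compared with what precedes it. By the
law of large numbers, the whole sequence therefore has the statistics and
the entropy of $\mu$. An orbit tracing it is generic, and the Borel--Cantelli
lemma shows that such orbits cannot all be caught by covers that are too
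small. One random sequence serves for all partitions and all scales.

Several ingredients are borrowed. For digit expansions and symbolic spaces,
it is classical to estimate a dimension by means of an auxiliary product or
Markov measure and a law of large numbers \cite{Billingsley,Cajar}. Producing
a generic point by tracing a pseudo-orbit in average is the method of
Kwietniak, {\L}\k{a}cka and Oprocha \cite{KLO}, and Lemma~\ref{trace} is an
easy case of the tracing results of \cite{KKO,KLO}. To pass from partitions
to Bowen balls we use compact subsets of atoms, as Misiurewicz \cite{Mis}
does, and a count of Hamming neighbours, as in \cite{Katok,PS}. The upper
bound is a version of Bowen's counting argument. What we add is the use of
the random sequence (\ref{concat}), which replaces both the reduction to
ergodic measures and the construction of a fractal subset. All the steps,
including the upper bound, are proved below from textbook facts.

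Specification serves only to trace (\ref{concat}), so the proof gives more.
Say that $y$ \emph{traces} a sequence $(z_j)_{j\ge0}$ if
\begin{equation}\label{mean}
 \lim_{n\to\infty}\frac1n\sum_{j<n}d(T^jy,z_j)=0 .
\end{equation}
The \emph{asymptotic average shadowing property} of Gu \cite{Gu} means that
every sequence with $\frac1n\sum_{j<n}d(Tz_j,z_{j+1})\to0$ is traced by some
point.

\begin{theorem}\label{aasp}
Every system with the asymptotic average shadowing property is saturated.
\end{theorem}

For surjective maps this property follows from almost specification
\cite{KKO} and from weak specification \cite{KLO}. It was known to imply
$G_\mu\neq\emptyset$ \cite{DTY,KLO}. We have not found the entropy formula in
this generality in the literature.

Section~2 collects the definitions and the standard facts that we need.
Both theorems are proved in Section~3. In Section~4 we recover, as an
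application, the variational principle of \cite{FLP} for Banach valued
Birkhoff averages.

\section{Preliminary}

\subsection{Topological entropy}

The Bowen ball of centre $c$, order $n$ and radius $\e$ is
$B_n(c,\e)=\{x: d(T^jx,T^jc)<\e\text{ for }0\le j<n\}$. For $Z\subset X$ and
$s>0$, put
$$
 H^s_N(Z,\e)=\inf\sum_ie^{-sn_i},\qquad
 H^s(Z,\e)=\lim_{N\to\infty}H^s_N(Z,\e),
$$
the infimum being over finite or countable covers of $Z$ by balls
$B_{n_i}(c_i,\e)$ with all $n_i\ge N$. The limit is non-decreasing, and
$H^s(\cdot,\e)$ is monotone and countably subadditive. The topological
entropy of $Z$ is
$$
 \htop(Z)=\sup_{\e>0}\ \inf\{s>0:H^s(Z,\e)=0\}.
$$
The supremum is also the limit as $\e\to0$.

\subsection{Measure-theoretic entropy}

Partitions are finite and Borel. For a partition $\cP$, let
$\cP^k=\bigvee_{j<k}T^{-j}\cP$, and let $\cP^k(x)$ be the atom of $\cP^k$
containing $x$. By definition (see \cite{Walters}),
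$$
 H_\mu(\cP^k)=-\int\log\mu(\cP^k(x))\,d\mu(x),\qquad
 h_\mu(\cP)=\lim_{k\to\infty}\frac{H_\mu(\cP^k)}k,
$$
and $h_\mu=\sup_\cP h_\mu(\cP)$.

\subsection{The law of large numbers}

Set $\ell_0=0$ and $\ell_k=1+2+\dots+k$, and note that
$\ell_{k+1}/\ell_k\to1$. Kolmogorov's strong law \cite[Ch.~IV, \S3]{Shiryaev}
states that if $\xi_1,\xi_2,\dots$ are independent, $0<b_k\uparrow\infty$ and
$\sum_k{\rm Var}(\xi_k)/b_k^2<\infty$, then
$b_k^{-1}\sum_{i\le k}(\xi_i-\EE\xi_i)\to0$ almost surely. In particular, for
independent variables,
\begin{equation}\label{lln}
 \EE\xi_k^2=O(k^2)\quad\Longrightarrow\quad
 \frac1{\ell_k}\sum_{i=1}^k(\xi_i-\EE\xi_i)\to0\quad\text{almost surely.}
\end{equation}

\section{Saturatedness under specification}

\subsection{Tracing a concatenation}

The \emph{concatenation} of a sequence $(x_k)_{k\ge1}$ in $X$ is the
sequence (\ref{concat}), that is,
$$
 z_{\ell_{k-1}+j}=T^jx_k\qquad(k\ge1,\ 0\le j<k).
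$$
We call the integer interval $[\ell_{k-1},\ell_k)$ the $k$-th block.

\begin{lemma}\label{trace}
Under specification, every concatenation is traced by some point.
\end{lemma}

\begin{proof}
Let $m_i=m(2^{-i})$, choose integers $k_1<k_2<\cdots$ with $k_i\ge im_i$,
and put
$$
 J_i=\bigcup_{k_i<k\le k_{i+1}}[\ell_{k-1}+m_i,\ell_k).
$$
On each of these intervals $(z_j)$ is an orbit segment. Starting from any
$y_0$, specification thus gives points $y_1,y_2,\dots$ with
$$
 d(T^jy_i,T^jy_{i-1})<2^{-i}\quad(0\le j<\ell_{k_i}),\qquad
 d(T^jy_i,z_j)<2^{-i}\quad(j\in J_i).
$$
They converge to a point $y$, and summing the errors gives
$d(T^jy,z_j)\le2^{1-i}$ for $j\in J_i$. So for $k_i<k\le k_{i+1}$, the
average of $d(T^jy,z_j)$ over the $k$-th block is at most
$2^{1-i}+{\rm diam}(X)/i$. This tends to $0$ as $k\to\infty$. Since
$\ell_{k+1}/\ell_k\to1$, we get (\ref{mean}).
\end{proof}

\subsection{A random concatenation}

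Fix $\mu\in\Minv$. Let $x_1,x_2,\dots$ be independent with law $\mu$, and let
$(z_j)$ be their concatenation. Given a partition $\cP=\{A_1,\dots,A_r\}$,
let $W_n\in\{1,\dots,r\}^n$ be the random word listing the atoms that contain
$z_0,\dots,z_{n-1}$, and let $p_n(w)=\PP(W_n=w)$.

\begin{lemma}\label{random}
For each bounded Borel function $f$ and each partition $\cP$, almost surely
$$
 {\rm(a)}\ \ \frac1n\sum_{j<n}f(z_j)\to\int f\,d\mu,\qquad
 {\rm(b)}\ \ -\frac1n\log p_n(W_n)\to h_\mu(\cP).
$$
\end{lemma}

\begin{proof}
It is enough to consider $n=\ell_k$, because $\ell_{k+1}/\ell_k\to1$, $f$ is
bounded and $-\log p_n(W_n)$ is non-decreasing in $n$.

For (a), apply (\ref{lln}) to $\xi_k=\sum_{j<k}f(T^jx_k)$. We have
$|\xi_k|\le k\sup|f|$, and $\EE\xi_k=k\int f\,d\mu$ by invariance.

For (b), take $\xi_k=-\log\mu(\cP^k(x_k))\ge0$. By independence,
$$
 -\log p_{\ell_k}(W_{\ell_k})=\xi_1+\dots+\xi_k,
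$$
and $\EE\xi_k=H_\mu(\cP^k)=kh_\mu(\cP)+o(k)$. As $\cP^k$ has at most $r^k$
atoms, $\PP(\xi_k>k\log r+u)\le e^{-u}$ for $u\ge0$. Hence
$\EE\xi_k^2=O(k^2)$, and (\ref{lln}) applies again.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{lower}
If every concatenation is traced by some point, then $\htop(G_\mu)\ge h_\mu$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{random}(a) to a countable dense set of continuous
functions. By (\ref{mean}) and uniform continuity,
\begin{equation}\label{generic}
 \text{almost surely, every point tracing $(z_j)$ belongs to $G_\mu$.}
\end{equation}
In particular $G_\mu\ne\emptyset$, and we may assume $h_\mu>0$. Let
$0<s<t<h_\mu$. It suffices to find $\e>0$ with $H^s(G_\mu,\e)>0$.

Take $\cP=\{A_1,\dots,A_r\}$ with $h_\mu(\cP)>t$. Call two words of
$\{1,\dots,r\}^n$ \emph{close} if they differ in at most $\delta n$ places.
For $0<\theta<1$, giving each differing place the weight $\theta$ shows that
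at most $\theta^{-\delta n}(1+r\theta)^n$ words are close to a given one. Fix
$\theta$, and then $\delta>0$, so small that this number is at most
$e^{(t-s)n}$ for all $n$.

Choose compact sets $K_a\subset A_a$ whose union $K$ has $\mu(K)>1-\delta$.
They are disjoint, so for some $\e>0$ each ball $B(x,2\e)$ of $(X,d)$ meets at
most one of them. Put $\lambda(x)=a$ if this ball meets $K_a$, and
$\lambda(x)=1$ if it misses $K$. For $c\in X$ and $n\ge1$, consider the event
$$
 E(c,n)=\bigl\{W_n\text{ is close to }(\lambda(T^jc))_{j<n}
 \text{ and }p_n(W_n)\le e^{-tn}\bigr\}.
$$
It allows at most $e^{(t-s)n}$ values of $W_n$, each of probability at most
$e^{-tn}$. Thus
\begin{equation}\label{small}
 \PP(E(c,n))\le e^{-sn}.
\end{equation}

Suppose that $H^s(G_\mu,\e)=0$. For each $N\ge1$, cover $G_\mu$ by Bowen
balls of orders at least $N$ and of total weight at most $2^{-N}$. Together
these covers form a family $B_{n_i}(c_i,\e)$ with $\sum_ie^{-sn_i}\le1$, and
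each point of $G_\mu$ lies in members of arbitrarily large order. By
(\ref{small}) and the Borel--Cantelli lemma, almost surely only finitely many
of the events $E(c_i,n_i)$ occur. Fix one outcome for which this holds, along
with (\ref{generic}) and the conclusions of Lemma~\ref{random} for $f=1_K$
and $\cP$. Let $y\in G_\mu$ trace $(z_j)$.

Call $j$ \emph{good} if $z_j\in K$ and $d(T^jy,z_j)<\e$. By
Lemma~\ref{random} and (\ref{mean}), for all large $n$ at least
$(1-\delta)n$ of the indices $j<n$ are good, and $p_n(W_n)\le e^{-tn}$.
Suppose $y\in B_n(c,\e)$ for such an $n$. For each good $j<n$, the point
$z_j$ lies in $K\cap B(T^jc,2\e)$, so the corresponding letter of $W_n$ is
$\lambda(T^jc)$. Hence $E(c,n)$ occurs. Since $y\in B_{n_i}(c_i,\e)$ with
$n_i$ arbitrarily large, infinitely many $E(c_i,n_i)$ occur, a contradiction.
\end{proof}

The event $E(c,n)$ depends only on $W_n$, and $y$ was chosen for a single
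outcome. So no measurable choice of tracing points is needed.

\subsection{The upper bound}

\begin{proposition}[Bowen \cite{Bowen}]\label{upper}
In any system, $\htop(G_\mu)\le h_\mu$.
\end{proposition}

\begin{proof}
We may assume $h_\mu<\infty$. Let $h_\mu<t<s$ and $\e>0$. A finite cover of
$X$ by small balls with $\mu$-null boundaries generates a partition $\cP$
whose $r$ atoms have diameter less than $\e$ and null boundaries. Fix $m$
with $H_\mu(\cP^m)<mt$. Mixing $(\mu(A))_{A\in\cP^m}$ with a small multiple of
the uniform vector, we obtain a strictly positive probability vector $q$ on
$\cP^m$ such that
$$
 \int\varphi\,d\mu<mt,\qquad\text{where }\varphi(x)=-\log q(\cP^m(x)).
$$
By the continuity of $T$ and the invariance of $\mu$, the atoms of $\cP^m$
have null boundaries. So $\nu\mapsto\int\varphi\,d\nu$ is weak star
continuous at $\mu$, and $G_\mu$ is contained in
\begin{equation}\label{Z}
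 Z=\Bigl\{x:\liminf_{n\to\infty}\frac1n\sum_{j<n}\varphi(T^jx)<mt\Bigr\}.
\end{equation}
It remains to show that $H^s(Z,\e)=0$.

Let $Z_n=\{x:\sum_{j<nm}\varphi(T^jx)<nm^2t\}$. As $\varphi$ is bounded, each
point of $Z$ lies in infinitely many $Z_n$. If $x\in Z_n$, splitting the sum
according to $j$ modulo $m$ gives $\rho\in\{0,\dots,m-1\}$ with
$$
 \prod_{i<n}q\bigl(\cP^m(T^{\rho+im}x)\bigr)>e^{-nmt}.
$$
Since $q$ is a probability vector, at most $e^{nmt}$ sequences of $n$ atoms
have so large a product. This sequence, together with $\rho$ and $\cP^m(x)$,
determines $\cP^{nm}(x)$. Hence $Z_n$ is covered by at most $mr^me^{nmt}$
atoms of $\cP^{nm}$, each contained in a Bowen ball of order $nm$ and radius
$\e$. Therefore
$$
 H^s_N(Z,\e)\le mr^m\sum_{n\ge N}e^{-(s-t)nm}\longrightarrow0
 \qquad(N\to\infty),
$$
as required.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{aasp}]
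In both cases every concatenation is traced. Under specification this is
Lemma~\ref{trace}. Under asymptotic average shadowing it holds because
$Tz_j=z_{j+1}$ outside the set $\{\ell_k-1:k\ge1\}$, which has density zero.
Now apply Propositions~\ref{lower} and~\ref{upper}.
\end{proof}

\section{Variational principle}

We close with the main application in \cite{FLP}, deduced as it is there. Let
$V(x)$ be the set of limit points of the empirical measures of $x$, which is
a non-empty subset of $\Minv$. We need a slightly stronger form of the upper
bound.

\begin{lemma}[Bowen \cite{Bowen}]\label{quasi}
For $0\le\tau<\infty$, the points $x$ such that $h_\mu\le\tau$ for some
$\mu\in V(x)$ form a set of topological entropy at most $\tau$.
\end{lemma}

\begin{proof}
Fix $\tau<t<s$ and $\e>0$. For each $\mu$ with $h_\mu\le\tau$, the proof of
Proposition~\ref{upper} provides $m$, $\varphi$ and a set $Z=Z(\mu)$ as in
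(\ref{Z}), with $H^s(Z(\mu),\e)=0$. In the space of all Borel probability
measures, $\mu$ has an open neighbourhood $U_\mu$ with
$\sup_{\nu\in U_\mu}\int\varphi\,d\nu<mt$. If $V(x)$ meets $U_\mu$, then
$x\in Z(\mu)$. This space is second countable, so countably many $U_\mu$
cover $\{\nu\in\Minv:h_\nu\le\tau\}$. The countable subadditivity of
$H^s(\cdot,\e)$ finishes the proof.
\end{proof}

Let $\mathbb B$ be a real Banach space, $\Phi:X\to\mathbb B^*$ a weak star
continuous map, $E\subset\mathbb B$ and $\alpha\in\mathbb B^*$. Put
\begin{align*}
 X_\Phi(\alpha;E)&=\Bigl\{x:\limsup_{n\to\infty}\frac1n\sum_{j<n}
 \langle\Phi(T^jx),w\rangle\le\langle\alpha,w\rangle\ \ (\forall w\in E)\Bigr\},\\
 \mathcal M_\Phi(\alpha;E)&=\Bigl\{\mu\in\Minv:\int\langle\Phi,w\rangle\,d\mu
 \le\langle\alpha,w\rangle\ \ (\forall w\in E)\Bigr\}.
\end{align*}

\begin{corollary}[cf.\ {\cite[Theorem 1.2]{FLP}}]
Assume specification or asymptotic average shadowing. If
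$\mathcal M_\Phi(\alpha;E)$ is empty, so is $X_\Phi(\alpha;E)$. Otherwise
$$
 \htop(X_\Phi(\alpha;E))=\sup\{h_\mu:\mu\in\mathcal M_\Phi(\alpha;E)\}.
$$
\end{corollary}

\begin{proof}
Each function $\langle\Phi,w\rangle$ is continuous. Hence
$V(x)\subset\mathcal M_\Phi(\alpha;E)$ for $x\in X_\Phi(\alpha;E)$. This
gives the first assertion and, by Lemma~\ref{quasi}, the inequality $\le$.
Also $G_\mu\subset X_\Phi(\alpha;E)$ for $\mu\in\mathcal M_\Phi(\alpha;E)$,
so the inequality $\ge$ follows from Theorem~\ref{main} or~\ref{aasp}.
\end{proof}

\end{document}
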